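\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cat}{{}^\frown}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Tame failures of the unique branch hypothesis\\ from a Woodin cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
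Sargsyan and Trang obtained a non-tame mouse, and later a model of
$AD_{\mathbb R}+$``$\Theta$ is regular'', from a proper class of strong cardinals
and a tame failure of the unique branch hypothesis (UBH). We show that the non-tame
mouse requires only one strong cardinal, lying below the critical points of the tree.
We also prove a converse: given the strong cardinals that their hypothesis already
contains, one Woodin cardinal above a strong cardinal reflecting strongs implies
outright that UBH fails for tame trees. Their hypothesis, previously obtained from
supercompactness, is therefore weaker than a Woodin limit of Woodin cardinals.
\end{abstract}

The \emph{Unique Branch Hypothesis} (UBH) asserts that no iteration tree on $V$ has two
cofinal wellfounded branches. This paper bounds the strength of its failure from both
sides. Our trees are normal and non-overlapping, and we say that UBH \emph{fails above
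$\eta$} if it fails for a tree all of whose critical points exceed $\eta$. Tame trees
are recalled in Definition~\ref{tame}.

\begin{theorem}[Main Theorem]\label{main}\
\begin{enumerate}
\item If UBH fails above a strong cardinal, then there is a non-tame mouse.
\item Suppose $\kappa<\mu<\delta_0<\delta_1<\delta_2<\theta=|V_\theta|$, the $\delta_i$
are Woodin, and $\kappa$ and $\mu$ are $\theta$-strong. Then UBH fails for a tree of
length $\omega$ whose least critical point is $\kappa$.
\item Suppose there is a proper class of strong cardinals, and some Woodin cardinal lies
above a cardinal which reflects strongs. Then UBH fails for tame trees.
\end{enumerate}
\end{theorem}

The hypothesis goes back to Martin and Steel \cite{IT}. Steel \cite{CMWMW} showed that a
non-overlapping counterexample yields an inner model with infinitely many Woodin cardinals.
Sargsyan and Trang studied the theory
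\begin{center}
$(*)$\quad there is a proper class of strong cardinals, and UBH fails for tame trees.
\end{center}
In \cite{ST1} they used the core model induction to derive from $(*)$ a model of
$AD^++\theta_0<\Theta$, and hence a non-tame mouse. In \cite{ST2} they raised the
conclusion to $AD_{\mathbb R}+$``$\Theta$ is regular''. In the other direction, Woodin
\cite{SEM} produced non-overlapping counterexamples, including tame ones, from
supercompactness. Neeman and Steel \cite{NS} produced counterexamples from a cardinal
strong past a Woodin cardinal, but their trees are overlapping and so do not bear on $(*)$.

Clause 1 obtains the non-tame mouse of \cite{ST1} without the proper class of strong
cardinals and with one strong cardinal in place of tameness. Its proof uses no core model
induction. Clauses 2 and 3 limit how far the conclusions of \cite{ST1,ST2} can be improved.
The theory $(*)$ includes a cardinal reflecting strongs by definition, and by clause 3 the
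failure of UBH adds no more than a single Woodin cardinal above it does. In particular,
$(*)$ holds in $V_\delta$ whenever $\delta$ is a Woodin limit of Woodin cardinals. Moreover,
if the reflecting cardinal is replaced by finitely many strong cardinals, which is all that
the proof in \cite{ST1} uses, the resulting theory is weaker than $AD_{\mathbb R}$. See
Corollary~\ref{bounds}.

Like the examples of \cite{SEM} and \cite{NS}, our tree consists of one ultrapower followed
by an alternating chain. The new ingredient is Theorem~\ref{irreducible}, a diagonal argument
at the second strong cardinal $\mu$. It gives a homogeneously Suslin set of sequences of
ordinals in which membership cannot be read off from any coloring with few colors. The first
extender of our tree is not claimed to be countably closed, and we say nothing about trees
whose extenders are.

We do not determine the exact strength of $(*)$. We conjecture that it is equiconsistent with
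the hypothesis of clause 3, but we have not been able to recover the Woodin cardinal together
with all the strong cardinals. Also, clause 1 recovers the mouse of \cite{ST1} but not the
model of determinacy, and we do not know how to remove its last strong cardinal.

\section{Preliminaries}

We work in ZFC. An embedding $j:V\to N$ \emph{witnesses that $\kappa$ is $\theta$-strong} if
it is the ultrapower by a short extender, $\cp(j)=\kappa$, $j(\kappa)>\theta$ and
$V_\theta\subseteq N$.

\subsection{Iteration trees}

Iteration trees on $V$ are as in \cite{IT,CMWMW}. They use short extenders, whose lengths may
exceed their strengths. A tree is \emph{non-overlapping} if $\lh(E)\leq\cp(F)$ whenever $E$ is
used before $F$ along a branch. The following notions are from \cite{ST1}.

\begin{definition}\label{tame}
A strong cardinal $\kappa$ \emph{reflects strongs} if for each strong $\lambda\geq\kappa$ there is
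$j:V\to N$ witnessing that $\kappa$ is $\lambda$-strong such that $\lambda$ is strong in $N$.
A tree is \emph{tame} if, whenever it applies an extender $E$ to a model $M$, there are
$\kappa<\lambda<\cp(E)$ such that in $M$, $\kappa$ reflects strongs and $\lambda$ is strong.
\end{definition}

\begin{fact}[Martin--Steel {\cite[Theorem 2.2]{IT}}; see also \cite{CMWMW}]\label{zipper}
Let $b\neq c$ be cofinal wellfounded branches of a tree $\T$ on $V$, with limit models $M_b$ and
$M_c$, and let $\delta=\delta(\T)$. Then $M_b$ and $M_c$ have the same $V_\delta$, denoted $M(\T)$.
For each $A\subseteq M(\T)$ in $M_b\cap M_c$, there are arbitrarily large $\alpha<\delta$ which are
${<}\delta$-$A$-strong in $M(\T)$. In particular $M(\T)\models ZFC$, and $\delta$ is regular with
respect to functions in $M_b\cap M_c$.
\end{fact}

We will twice move a tree to an inner model. Suppose $N$ is an ultrapower of $V$ which contains a
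sufficiently large rank initial segment of $V$, including the extenders of $\T$. Then the same
extenders define a tree on $N$. Each model of that tree embeds into the image of $N$ in the
corresponding model of $\T$. So a branch which is wellfounded over $V$ is wellfounded over $N$.

\subsection{Homogeneous trees and universally Baire sets}

A \emph{$\gamma$-complete homogeneity system on $\nu$} is a family $\la U_s:s\in\nu^{<\omega}\ra$
such that, for some ordinal $Z$, each $U_s$ is a $\gamma$-complete ultrafilter on $Z^{|s|}$, and
$U_t$ projects to $U_s$ when $s\subseteq t$. It \emph{represents} the set of $x\in\nu^\omega$ for which
the tower $\la U_{x\rest n}:n<\omega\ra$ is wellfounded. A set of reals is \emph{$\theta$-universally
Baire} if it is $p[T]$ for some trees $T,S$ which project to complements in every extension by a
poset of size ${<}\theta$. These sets form a $\sigma$-algebra closed under continuous preimages.
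The next two facts can be found in \cite[\S\S1--4]{DMT}.

\begin{fact}\label{hom}\
\begin{enumerate}
\item \textup{(L\'evy--Solovay)} After forcing with a poset of size ${<}\gamma$, every
$\gamma$-complete ultrafilter on a ground model set is generated by a $\gamma$-complete ground
model ultrafilter. A tower of such ultrafilters is wellfounded if and only if the generating tower is.
\item \textup{(Martin--Solovay)} Given a $\gamma$-complete homogeneity system on $\nu$, where
$2^\nu<\gamma$, there are trees $T,S$ on $\nu\times\Ord$ with the following properties. The tree $T$
is $\gamma$-homogeneous via the system. In $V$, and in each extension by a poset of size ${<}\gamma$,
the system represents $p[T]$, and $p[S]$ is the complement of $p[T]$.
\item \textup{(Martin--Steel, Woodin)} If $\delta_1<\delta_2$ are Woodin and $\gamma<\delta_1$, then
every $\delta_2^+$-universally Baire set of reals is represented by a $\gamma$-complete homogeneity
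system on $\omega$.
\end{enumerate}
\end{fact}

\begin{fact}[Woodin]\label{woodin}
Let $j$ witness that $\mu$ is $\theta$-strong, where $\theta=|V_\theta|>\mu$. Let $R$ be a tree on
$\omega\times\mu$, and let $g\subseteq\Coll(\omega,2^{2^\mu})$ be generic. Then in $V[g]$ the set
$p[j(R)]$ is $\theta$-universally Baire.
\end{fact}

The same holds for trees on $\lambda\times\mu$ with $\omega\leq\lambda<\mu$, where in $V[g]$ we
identify $\lambda$ with $\omega$. To see this, factor $g$ through $\Coll(\omega,\lambda)$, lift $j$ to
the intermediate extension, and apply Fact~\ref{woodin} there.

\subsection{Alternating chains}

An alternating chain of length $\omega$ has exactly two cofinal branches, the \emph{even} and the
\emph{odd} one.

\begin{definition}
A \emph{chain system on $\nu$} is a family $C=\la C_s:s\in\nu^{<\omega}\ra$ of finite, normal,
non-overlapping alternating chains on $V$, with all critical points above $\nu$, such that $C_t$
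properly extends $C_s$ whenever $s\subsetneq t$. We identify a chain with its sequence of extenders.
For $x\in\nu^\omega$ we put $C_x=\bigcup_nC_{x\rest n}$.
\end{definition}

\begin{fact}[Martin--Steel {\cite[\S5]{PD}}]\label{chains}
Suppose $\nu<\delta$, $\delta$ is Woodin, and $T$ is a $\delta^+$-homogeneous tree on $\nu\times\Ord$.
Then there is a chain system $C\in V_\delta$ on $\nu$ such that for all $x\in\nu^\omega$,
\begin{enumerate}
\item if $x\notin p[T]$, the even branch of $C_x$ is wellfounded, and
\item if $x\in p[T]$, the odd branch of $C_x$ is wellfounded.
\end{enumerate}
\end{fact}

These are the chains which give the complement of $p[T]$ an embedding normal form. The construction
makes the odd branch illfounded when $x\notin p[T]$ and the even branch illfounded when $x\in p[T]$,
and one of the two branches is always wellfounded. The chains are built by repeated use of the
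One-Step Lemma, which allows each new critical point to be chosen above any given ordinal below
$\delta$. Choosing $\cp(E_{n+2})>\lh(E_n)$ makes them normal and non-overlapping.

\subsection{The background construction}

Let $\la\N_\xi:\xi\in\Ord\ra$ be the fully backgrounded construction of \cite[\S11]{FSIT}, and let
$\N$ be its final model. A premouse is \emph{tame} if it has no extender $E$ on its sequence such that
some $\gamma\in[\cp(E),\lh(E))$ is Woodin in the level at which $E$ is indexed.

\begin{fact}[\cite{FSIT,MW,Neeman}]\label{construction}
The levels of the construction and their cores, up to and including the first non-tame level, are
countably iterable. So if there is no non-tame mouse, then the construction does not break down and all
its levels are tame.
\end{fact}

\begin{fact}[{\cite[Theorem 11.3 and Lemma 11.4]{FSIT}}]\label{absorb}
Assume the construction does not break down.
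\begin{enumerate}
\item Suppose $\rho>\alpha$ is a strong limit cardinal, $j$ witnesses that $\alpha$ is
$(\rho+\omega)$-strong, and $j(\N)|\rho=\N|\rho$. Then there are total extenders on the $\N$-sequence
which are derived from $j$ and whose lengths are cofinal in $\rho$.
\item Consequently, in the situation of Fact~\ref{zipper}, let $\cP$ be the final model of the
construction of $M(\T)$. If $\Q\in M_b\cap M_c$ is a premouse which properly extends $\cP$ and has no
new bounded subsets of $\delta$, then $\delta$ is Woodin in $\Q$, as witnessed by extenders on the
$\cP$-sequence.
\end{enumerate}
\end{fact}

Let $\cP$ be a passive premouse of height $\gamma$. Call $\Q$ a \emph{candidate over $\cP$} if
\begin{itemize}
\item $\Q$ is a tame, countably iterable premouse and $\cP\trianglelefteq\Q$,
\item either $\Q=\cP$ or $\gamma$ is Woodin in $\Q$, and
\item $\Q$ projects to an ordinal $\leq\gamma$ and is $\gamma$-sound.
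\end{itemize}
By tameness, a comparison of two candidates takes place above $\gamma$. This gives the usual
uniqueness of $\Q$-structures.

\begin{fact}[\cite{MW}]\label{lineup}
Of any two candidates over the same premouse, one is an initial segment of the other.
\end{fact}

\section{An irreducible set at a strong cardinal}

A coloring $c:\nu^{<\omega}\to\lambda$ induces a map $c^*:\nu^\omega\to\lambda^\omega$, given by
$c^*(x)(n)=c(x\rest(n+1))$. We call maps of this form \emph{Lipschitz}.

\begin{definition}
A set $W\subseteq\nu^\omega$ is \emph{$\lambda$-irreducible} if for every $c:\nu^{<\omega}\to\lambda$
there are $x\in\nu^\omega\setminus W$ and $y\in W$ such that $c^*(x)=c^*(y)$.
\end{definition}

\begin{theorem}\label{irreducible}
Suppose $\omega\leq\lambda<\mu<\delta_0<\delta_1<\delta_2<\theta=|V_\theta|$, the $\delta_i$ are Woodin,
and $\mu$ is $\theta$-strong. Let $\nu=2^{2^\mu}$. Then there is a $\delta_0^+$-homogeneous tree $T$ on
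$\nu\times\Ord$ such that $p[T]$ is $\lambda$-irreducible.
\end{theorem}

The proof takes three lemmas. Fix $j:V\to N$ witnessing that $\mu$ is $\theta$-strong, and fix a
$V$-generic $g\subseteq\Coll(\omega,\nu)$. In $V[g]$, let
\[
\B=\{p[j(R)]:R\in V\text{ is a tree on }\lambda\times\mu\}.
\]
There are only $2^\mu$ such trees in $V$, so $\B$ is countable in $V[g]$. Its members are
$\theta$-universally Baire by Fact~\ref{woodin}. The point is that this one countable family separates
all disjoint Suslin sets coming from $V$.

\begin{lemma}\label{separation}
Suppose $T_0,T_1\in V$ are trees on $\lambda\times\Ord$ whose projections are disjoint in $V$. Then in
$V[g]$ there is $B\in\B$ such that $p[T_0]\subseteq B$ and $B\cap p[T_1]=\emptyset$.
\end{lemma}

\begin{proof}
In $V$, take $X\prec V_\xi$, for a large $\xi$, with $|X|=\mu$ and $V_\mu\cup\{T_0\}\subseteq X$. Then
$T_0\cap X$ and $T_0$ have the same projection in any extension by a poset $\mathbb P\in V_\mu$. Indeed,
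each element of $\lambda^\omega$ in the extension has a name in $V_\mu$. So $X$ contains a name for a
witnessing branch, if there is one, and the possible values of that name at each coordinate lie in $X$
because $\mathbb P\subseteq X$. Relabel $T_0\cap X$ as a tree $R$ on $\lambda\times\mu$.

Since $\Coll(\omega,\nu)\in V^N_{j(\mu)}$, elementarity gives $p[j(R)]=p[j(T_0)]$ in $N[g]$. The models
$N[g]$ and $V[g]$ have the same $\lambda^\omega$, so this equality holds in $V[g]$. Let $B=p[j(R)]$.

As $j$ fixes $\lambda$ pointwise, applying $j$ to the nodes of a branch shows that
$p[T_i]\subseteq p[j(T_i)]$ for $i=0,1$. Finally, $j(T_0)$ and $j(T_1)$ have disjoint projections in $N$,
and hence in $V[g]$ by the absoluteness of wellfoundedness. So $B$ is as required.
\end{proof}

\begin{lemma}\label{diagonal}
In $V[g]$ there is a $\theta$-universally Baire set $D\subseteq\omega^\omega$ such that
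$D\neq f^{-1}[B]$ for all $B\in\B$ and all Lipschitz $f:\omega^\omega\to\lambda^\omega$.
\end{lemma}

\begin{proof}
Work in $V[g]$, identify $\lambda$ with $\omega$, and write $\B=\{B_n:n<\omega\}$. Fix an injection
$e:\omega^{<\omega}\to\omega\setminus\{0\}$. For $z\in\omega^\omega$ let $f_z=(z\circ e)^*$, and put
\[
D=\{z:f_z(z)\notin B_{z(0)}\}.
\]
The map $z\mapsto f_z(z)$ is continuous, so $D$ is $\theta$-universally Baire. Given $n$ and a Lipschitz
$f$, choose $z$ with $z(0)=n$ and $f_z=f$. Then $z\in D$ if and only if $z\notin f^{-1}[B_n]$.
\end{proof}

Next we replace $D$ by an object of $V$, at the cost of passing from $\omega^\omega$ to $\nu^\omega$.

\begin{lemma}\label{ground}
There are trees $T,S\in V$ on $\nu\times\Ord$ such that
\begin{enumerate}
\item $T$ is $\delta_0^+$-homogeneous in $V$,
\item $T$ and $S$ project to complements both in $V$ and in $V[g]$, and
\item in $V[g]$, $D=h^{-1}[p[T]]$ for some Lipschitz $h:\omega^\omega\to\nu^\omega$.
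\end{enumerate}
\end{lemma}

\begin{proof}
The $\delta_i$ remain Woodin in $V[g]$. By Fact~\ref{hom}(3), $D$ is represented there by a
$\delta_0^+$-complete homogeneity system on $\omega$. Let $\la\dot U_u:u\in\omega^{<\omega}\ra$ name it,
and let $q\in g$ force that it is such a system, with its ultrafilters on the finite powers of a fixed
ordinal $Z$.

In $V$, let $L$ be the tree of all sequences $s=\la(p_i,z_i):i<n\ra$ such that $z_i\in\omega$,
$q\geq p_0\geq p_1\geq\cdots$, and each $p_i$ decides which ultrafilter of $V$ generates
$\dot U_{\la z_0,\dots,z_i\ra}$. Let $U_s$ be the ultrafilter decided by the last condition of $s$, and let
$U_\emptyset$ be trivial. If $s\subseteq t$ then $U_t$ projects to $U_s$, because the last condition of $t$
forces this. By Fact~\ref{hom}(1), the conditions making any one of these decisions are dense and open
below $q$. So each node of $L$ has exactly $\nu$ immediate successors, and we may identify $L$ with
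$\nu^{<\omega}$. Thus $\la U_s:s\in L\ra$ is a $\delta_0^+$-complete homogeneity system on $\nu$ in $V$.
Let $T$ and $S$ be the trees given for it by Fact~\ref{hom}(2). Then clauses 1 and 2 hold.

In $V[g]$, given $z\in\omega^\omega$, let $h(z)=\la(p_i,z(i)):i<\omega\ra$, where $p_i$ is the least member
of $g$, in a fixed wellorder, which keeps the sequence in $L$. Then $h$ is Lipschitz, and
$U_{h(z)\rest n}$ generates $(\dot U_{z\rest n})_g$ for every $n$. Hence $z\in D$ if and only if the tower
along $h(z)$ is wellfounded, that is, if and only if $h(z)\in p[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irreducible}]
Let $T,S,h$ be as in Lemma~\ref{ground}. Suppose that $c\in V$ witnesses that $p[T]$ is not
$\lambda$-irreducible in $V$. Then $c^*[p[T]]$ and $c^*[p[S]]$ are disjoint in $V$.

Let $T_0\in V$ be the tree on $\lambda\times\Ord$ which, given $w\in\lambda^\omega$, searches for a branch
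$(x,f)$ of $T$ with $c^*(x)=w$. Define $T_1$ from $S$ in the same way. Both in $V$ and in $V[g]$ we have
$p[T_0]=c^*[p[T]]$ and $p[T_1]=c^*[p[S]]$. Let $B\in\B$ be given by Lemma~\ref{separation}.

Work in $V[g]$. If $z\in D$, then $h(z)\in p[T]$, so $c^*(h(z))\in B$. If $z\notin D$, then $h(z)\in p[S]$,
so $c^*(h(z))\notin B$. Hence $D=(c^*\circ h)^{-1}[B]$. Since $c^*\circ h$ is Lipschitz, this contradicts
Lemma~\ref{diagonal}.
\end{proof}

\section{On the upper bound for tame failures of UBH}

This section proves clauses 2 and 3 of the Main Theorem.

\begin{definition}
A chain system $C$ on $\nu$ is \emph{$\lambda$-inseparable} if for every $c:\nu^{<\omega}\to\lambda$ there are
$x,y\in\nu^\omega$ such that $c^*(x)=c^*(y)$, the even branch of $C_x$ is wellfounded, and the odd branch of
$C_y$ is wellfounded.
\end{definition}

We will color a sequence by its type over the range of an embedding. Two sequences with the same colors
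then generate isomorphic hulls, and on the common collapse $C_x$ and $C_y$ become the same chain.

\begin{lemma}[Key Lemma]\label{key}
Let $\zeta=|V_{\kappa+\omega}|$ and $\lambda=2^\zeta$. Suppose $\lambda\leq\nu<\delta<\theta=|V_\theta|$,
$\delta$ is inaccessible, $\kappa$ is $\theta$-strong, and $V_\delta$ contains a $\lambda$-inseparable chain
system on $\nu$. Then UBH fails for a tree of length $\omega$ whose least critical point is $\kappa$.
\end{lemma}

\begin{proof}
Let $j:V\to N$ witness that $\kappa$ is $\theta$-strong. The given system belongs to $N$ and is a chain system
there. It is $\lambda$-inseparable in $N$, because $\nu^\omega\subseteq N$ and branches which are wellfounded
over $V$ are wellfounded over $N$. Fix a wellorder $\prec$ of $V_\kappa$. Let $C$ be the $j(\prec)$-least
element of $V^N_{j(\kappa)}$ which is a $\lambda$-inseparable chain system on $\nu$ in $N$. Thus
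\begin{center}
(1)\quad $C$ is definable in $N$ from $j(\prec)$, $\kappa$ and $\nu$.
\end{center}
This is what will keep the generators of our first extender below the critical points of the chain.

For $s\in\nu^{<\omega}$, let
\[
c(s)=\{(a,A):a\in\zeta^{<\omega},\ A\subseteq\kappa^{<\omega},\ a\cat\la\nu\ra\cat s\in j(A)\}.
\]
The values of $c$ are subsets of a fixed set of size $\zeta$, so we may regard $c$ as a map into $\lambda$.
Then $c\in V_\theta\subseteq N$. By the choice of $C$, there are $x,y\in\nu^\omega$ such that
\begin{center}
(2)\quad $c(x\rest n)=c(y\rest n)$ for all $n$, and\\[2pt]
(3)\quad over $N$, the even branch of $C_x$ and the odd branch of $C_y$ are wellfounded.
\end{center}

For $w\in\{x,y\}$, let
\[
H_w=\{j(f)(a\cat\la\nu\ra\cat w\rest n):f:\kappa^{<\omega}\to V,\ a\in\zeta^{<\omega},\ n<\omega\}.
\]
Then $H_w$ is an elementary substructure of $N$ which includes the range of $j$, the set $\zeta\cup\{\nu\}$,
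and the range of $w$. By (2), the assignment
\[
j(f)(a\cat\la\nu\ra\cat x\rest n)\longmapsto j(f)(a\cat\la\nu\ra\cat y\rest n)
\]
is a well-defined isomorphism from $H_x$ onto $H_y$. It fixes $\kappa$, $\nu$ and every point in the range of
$j$, and it sends $x(n)$ to $y(n)$. By (1), $C$ belongs to both hulls and is fixed as well.

So $H_x$ and $H_y$ have the same transitive collapse $M$. Let $k_x,k_y:M\to N$ be the two uncollapsing maps.
There are an elementary $i:V\to M$, objects $\bar\nu,\bar C\in M$, and a sequence $\bar x\in\bar\nu^\omega$ in
$V$, such that for both $w=x$ and $w=y$,
\[
k_w\circ i=j,\qquad k_w(\bar\nu)=\nu,\qquad k_w(\bar C)=C,\qquad k_w(\bar x\rest n)=w\rest n
\quad\text{for all }n.
\]
The maps $k_w$ are the identity on $\zeta$, so $\cp(i)=\kappa$ and $V_{\kappa+\omega}\subseteq M$. Also
$\bar\nu<i(\kappa)$. Every element of $M$ has the form $i(f)(u)$, where $u$ is a finite sequence of ordinals
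$\leq\bar\nu$. Therefore $M=\Ult(V,E)$, where $E$ is the short $(\kappa,\bar\nu+1)$-extender derived from $i$.

In $M$, $\bar C$ is a chain system on $\bar\nu$. Hence
\[
\mathcal U=\bigcup_n\bar C_{\bar x\rest n}
\]
is a normal, non-overlapping alternating chain on $M$ with all critical points above $\bar\nu$. Each finite
initial segment of $\mathcal U$ belongs to $M$, and $k_w$ sends it to the corresponding initial segment of $C_w$.
So the restrictions of $k_w$ embed the models of $\mathcal U$ into the corresponding models of $C_w$ over $N$,
and they commute with the embeddings of the two chains. They therefore induce embeddings of the direct limits
along both branches. By (3), taking $w=x$ shows that the even branch of $\mathcal U$ is wellfounded, and taking
$w=y$ shows that the odd branch of $\mathcal U$ is wellfounded.

Let $\T$ be the tree on $V$ which first uses $E$ and then follows $\mathcal U$. Every critical point of
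$\mathcal U$ is at least $\bar\nu+1=\lh(E)$. So $\T$ is normal and non-overlapping. It has length $\omega$, its
least critical point is $\kappa$, and it has two cofinal wellfounded branches.
\end{proof}

\begin{proof}[Proof of clause 2 of the Main Theorem]
Let $\lambda=2^{|V_{\kappa+\omega}|}$ and $\nu=2^{2^\mu}$. Then $\lambda<\mu$, since $\mu$ is inaccessible.
Theorem~\ref{irreducible} gives a $\delta_0^+$-homogeneous tree $T$ on $\nu\times\Ord$ whose projection is
$\lambda$-irreducible. The chain system in $V_{\delta_0}$ which Fact~\ref{chains} attaches to $T$ is then
$\lambda$-inseparable. Now apply the Key Lemma.
\end{proof}

\begin{proof}[Proof of clause 3 of the Main Theorem]
Let $\kappa_0$ reflect strongs and have a Woodin cardinal above it. We first check that there is a proper class
of Woodin cardinals. A strong cardinal with a Woodin cardinal above it is a limit of Woodin cardinals, so
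$\kappa_0$ is such a limit. Let $\lambda>\kappa_0$ be strong, and let $j:V\to N$ witness that $\kappa_0$ is
$\lambda$-strong, with $\lambda$ strong in $N$. In $N$ there are Woodin cardinals between $\lambda$ and
$j(\kappa_0)$, so $\lambda$ is a limit of Woodin cardinals of $N$. These are Woodin in $V$, as
$V_\lambda\subseteq N$.

We can now choose strong cardinals $\kappa_0<\kappa_1<\kappa<\mu$ and three Woodin cardinals above $\mu$.
Clause 2 gives a counterexample $\T$ to UBH with least critical point $\kappa$. All embeddings of $\T$ fix
$\kappa_0$ and $\kappa_1$. So in every model of $\T$, $\kappa_0$ reflects strongs and $\kappa_1$ is strong.
Hence $\T$ is tame.
\end{proof}

\begin{corollary}\label{bounds}\
\begin{enumerate}
\item Suppose there are proper classes of strong cardinals and of Woodin cardinals. Then UBH fails for tame
trees if and only if some cardinal reflects strongs.
\item If $\delta$ is a Woodin limit of Woodin cardinals, then $V_\delta\models ZFC+(*)$.
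\item Suppose $\lambda$ is a limit of Woodin cardinals and of ${<}\lambda$-strong cardinals. Then for each
$n<\omega$ there is $\delta<\lambda$ such that $V_\delta$ satisfies ZFC, there is a proper class of strong
cardinals, and UBH fails above $n$ strong cardinals.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1, use clause 3 of the Main Theorem in one direction and the definition of tameness in the other. For 2, let
$A$ be the set of ${<}\delta$-strong cardinals below $\delta$. It is unbounded in $\delta$, and any
${<}\delta$-$A$-strong cardinal reflects strongs in $V_\delta$. So 1 applies in $V_\delta$. For 3, take $n+2$
cardinals which are ${<}\lambda$-strong, and four Woodin cardinals between them and $\lambda$. Let $\delta$ be the
last of these. Apply clause 2 of the Main Theorem in $V_\delta$, with $\kappa$ and $\mu$ the last two of the
$n+2$ cardinals.
\end{proof}

By theorems of Woodin and Steel (see \cite[\S4]{Muller}), the hypothesis of item 3 is equiconsistent with
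$ZF+AD_{\mathbb R}$. So, granting its consistency, the conclusion of \cite{ST2} cannot be drawn from a proper class
of strong cardinals and a failure of UBH above finitely many of them.

\section{On the strength of $\neg$UBH above one strong cardinal}

It remains to prove clause 1 of the Main Theorem. Towards a contradiction, assume throughout this section that
there is no non-tame mouse. Then Fact~\ref{construction} applies in $V$ and in every model into which $V$ embeds
elementarily. The next lemma adapts the $\Q$-structure arguments of \cite{IT} and \cite{CMWMW} to the fully
backgrounded construction.

\begin{lemma}\label{getwoodin}
Suppose $\T$ witnesses that UBH fails above $\eta$, and $\delta(\T)<\theta$. Then $\N$ has a Woodin cardinal in
the interval $(\eta,\theta)$.
\end{lemma}

\begin{proof}
Let $b$ and $c$ be the two branches, and let $\delta=\delta(\T)$. The branch embeddings fix $\eta$ and do not
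decrease $\theta$. So it is enough to show that $\delta$ is Woodin in $\N^{M_b}$ or in $\N^{M_c}$. Suppose it is
Woodin in neither.

Let $\cP$ be the final model of the construction of $M(\T)$. It has height $\delta$, it satisfies ZFC, and it is
the level $\N_\delta$ of both $M_b$ and $M_c$. By Fact~\ref{absorb}(2), $\delta$ is Woodin in $J_1(\cP)$. So some
cardinal is ${<}\delta$-strong via the $\cP$-sequence. By tameness, $\cP$ has no Woodin cardinal above it. Thus
\begin{center}
(1)\quad the Woodin cardinals of $\cP$ are bounded in $\delta$.
\end{center}

Work in $M_b$. As $\delta$ is not Woodin in the final model, there is a least $\xi\geq\delta$ such that either
$\rho_\omega(\N_\xi)<\delta$ or $\delta$ is not Woodin in $\N_{\xi+1}$. Then $\xi>\delta$, and $\delta$ is Woodin
in $\N_\xi$. If $\rho_\omega(\N_\xi)\geq\delta$, then this projectum equals $\delta$, and we let
$\Q_b=\mathfrak C_\omega(\N_\xi)$. Otherwise let $k$ be least such that $\rho_{k+1}(\N_\xi)<\delta$, and let $\Q_b$
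be the $\delta$-core of $\mathfrak C_k(\N_\xi)$. In either case $\Q_b$ is a candidate over $\cP$ in which $\delta$
is Woodin, and one of the following holds:
\begin{itemize}
\item[(a)] $\Q_b$ is sound, $\rho_\omega(\Q_b)=\delta$, and $\delta$ is not Woodin in $J_1(\Q_b)$;
\item[(b)] some bounded subset $a$ of $\delta$ is definable over $\Q_b$ and does not belong to $\cP$.
\end{itemize}
Define $\Q_c$ in $M_c$ in the same way.

Both $\Q_b$ and $\Q_c$ are countably iterable in $V$. Indeed, a countable premouse which embeds into $\Q_b$ in $V$
belongs to $M_b$, and by absoluteness it embeds into $\Q_b$ in $M_b$. Its $(\omega_1+1)$-strategy in $M_b$ is one
in $V$, since $M_b$ and $V$ agree up to a measurable cardinal. The same applies to $\Q_c$. By Fact~\ref{lineup} and
symmetry, we may assume that $\Q_b\trianglelefteq\Q_c$. Hence
\begin{center}
(2)\quad $\Q_b\in M_b\cap M_c$.
\end{center}
By (2) and Fact~\ref{absorb}(2), alternative (a) is impossible. So fix $a$ as in (b).

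By (2) and Fact~\ref{zipper}, $\delta$ is regular in $L[\Q_b]$. Using (1), we can therefore find $X\prec\Q_b$
such that $X$ contains $\delta$ and the parameters defining $a$, and $X\cap\delta$ is an ordinal $\gamma<\delta$
lying above $\sup(a)$ and above all Woodin cardinals of $\cP$. Let $\bar\Q$ be the transitive collapse of $X$.
Then $\gamma$ is a limit cardinal of $\cP$, $\bar\Q$ is a candidate over $\cP|\gamma$, $\gamma$ is Woodin in
$\bar\Q$, and $a$ is definable over $\bar\Q$.

Since $\gamma$ is not Woodin in $\cP$, there is a least $\Q'$ with $\cP|\gamma\trianglelefteq\Q'\triangleleft\cP$
such that $\gamma$ is not Woodin in $J_1(\Q')$. This too is a candidate over $\cP|\gamma$, so Fact~\ref{lineup}
applies to $\bar\Q$ and $\Q'$. If $\bar\Q\trianglelefteq\Q'$, then $a\in\cP$. If $\Q'\triangleleft\bar\Q$, then
$\gamma$ is not Woodin in $\bar\Q$. Both are contradictions.
\end{proof}

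We would now like to overlap this Woodin cardinal using the strong cardinal. As Steel points out in \cite{Local},
the construction is not local, so there is no evident reason why a strong cardinal of $V$ should be strong in $\N$.
A counting argument gives enough strength in a suitable ultrapower.

\begin{lemma}\label{getstrong}
Suppose $\kappa$ is strong and $\theta>\kappa$ is a strong limit cardinal. Then there is an ultrapower $W$ of $V$
such that $V_\theta\subseteq W$ and the sequence of $\N^W$ has extenders with critical point $\kappa$ whose lengths
are cofinal in $\theta$.
\end{lemma}

\begin{proof}
As $j$ ranges over the extender embeddings with critical point $\kappa$, there is only a set of possible values of
$j(\N)|\theta$. So some value $\mathcal R$ is attained by embeddings of arbitrarily large strength. First choose an
extender $F$ such that $j_F$ witnesses that $\kappa$ is $(\theta+\omega)$-strong and $j_F(\N)|\theta=\mathcal R$.
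Then choose $j:V\to W$ such that $j(\N)|\theta=\mathcal R$ and $j$ witnesses that $\kappa$ is $\xi$-strong, for
some $\xi=|V_\xi|>\theta$ with $F\in V_\xi$.

We have $\N^W=j(\N)$ and $\N^W|\kappa=\N|\kappa$. Moreover $F$ is an extender in $W$, its ultrapower embedding
$j_F^W$ witnesses there that $\kappa$ is $(\theta+\omega)$-strong, and $j_F^W$ agrees with $j_F$ on $V_{\kappa+1}$.
Hence
\[
j_F^W(\N^W)|\theta=j_F(\N|\kappa)|\theta=\mathcal R=\N^W|\theta .
\]
Now apply Fact~\ref{absorb}(1) in $W$.
\end{proof}

\begin{proof}[Proof of clause 1 of the Main Theorem]
Let $\T$ witness that UBH fails above the strong cardinal $\kappa$. Let $\theta$ be a strong limit cardinal whose
cofinality exceeds the rank of the sequence of extenders of $\T$, and let $W$ be given by Lemma~\ref{getstrong}.
The extenders of $\T$ define a tree on $W$ with the same two wellfounded branches. By Lemma~\ref{getwoodin}
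applied in $W$, the model $\N^W$ has a Woodin cardinal $\gamma\in(\kappa,\theta)$. By the choice of $W$, its
sequence has an extender with critical point $\kappa$ and length greater than $\gamma$. So $\N^W$ is not tame,
which contradicts Fact~\ref{construction} in $W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{PD} D.~A. Martin and J.~R. Steel, A proof of projective determinacy,
\emph{J. Amer. Math. Soc.} 2 (1989), 71--125.

\bibitem{IT} D.~A. Martin and J.~R. Steel, Iteration trees,
\emph{J. Amer. Math. Soc.} 7 (1994), 1--73.

\bibitem{FSIT} W.~J. Mitchell and J.~R. Steel, \emph{Fine structure and iteration trees},
Lecture Notes in Logic 3, Springer, 1994.

\bibitem{Muller} S. M\"uller, Determinacy and large cardinals, arXiv:2302.02248.

\bibitem{Neeman} I. Neeman, Inner models in the region of a Woodin limit of Woodin cardinals,
\emph{Ann. Pure Appl. Logic} 116 (2002), 67--155.

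\bibitem{NS} I. Neeman and J.~R. Steel, Counterexamples to the unique and cofinal branches hypotheses,
\emph{J. Symbolic Logic} 71 (2006), 977--988.

\bibitem{ST1} G. Sargsyan and N. Trang, Non-tame mice from tame failures of the unique branch hypothesis,
\emph{Canad. J. Math.} 66 (2014), 903--923; arXiv:1211.0761.

\bibitem{ST2} G. Sargsyan and N. Trang, Tame failures of the unique branch hypothesis and models of
$AD_{\mathbb R}+\Theta$ is regular, \emph{J. Math. Log.} 16 (2016).

\bibitem{MW} J.~R. Steel, Inner models with many Woodin cardinals,
\emph{Ann. Pure Appl. Logic} 65 (1993), 185--209.

\bibitem{CMWMW} J.~R. Steel, Core models with more Woodin cardinals,
\emph{J. Symbolic Logic} 67 (2002), 1197--1226.

\bibitem{Local} J.~R. Steel, Local $K^c$ constructions,
\emph{J. Symbolic Logic} 72 (2007), 721--737.

\bibitem{DMT} J.~R. Steel, The derived model theorem, in \emph{Logic Colloquium 2006},
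Lecture Notes in Logic 32, Cambridge University Press, 2009, 280--327.

\bibitem{SEM} W.~H. Woodin, Suitable extender models I,
\emph{J. Math. Log.} 10 (2010), 101--339.

\end{thebibliography}
\end{document}
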